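\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,bm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}{Problem}

\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator*{\E}{\mathbb{E}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\supp}{supp}
\newcommand{\STAT}{\mathrm{STAT}}
\newcommand{\err}{\mathrm{err}}
\newcommand{\derr}{\mathrm{err}^{\mathrm{det}}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\bx}{\bm{x}}
\newcommand{\bz}{\bm{z}}

\title{Mean Estimation with Statistical Queries\\ in Arbitrary Normed Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
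\maketitle

\begin{abstract}
How accurately can the mean of a distribution on the unit ball of a $d$-dimensional normed space $X$ be recovered, in the norm of $X$, from $d^{O(1)}$ statistical queries of tolerance $\tau$? For deterministic adaptive algorithms and polynomially small $\tau$, we answer this for every norm. Up to an absolute constant and a polynomial change in the number of queries, the optimal error is $\tau$ times the distance from $X$ to a quotient of a subspace of $\ell_\infty^{m}$, where $m=d^{O(1)}$. For symmetric norms we obtain error $O(\tau T_2(X))$, which removes both logarithmic factors from the bound of Li, Nikolov, Razenshteyn, and Waingarten. We also determine which unitarily invariant norms and which mixed $\ell_r(\ell_p)$ norms are tractable. For these three families our lower bounds cover randomized algorithms. For a general norm we prove a weaker statement about randomized algorithms.
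\end{abstract}

\section{Introduction}

A statistical query (SQ) algorithm~\cite{Kea98} never sees a sample from its input distribution $D$. It submits functions $h$ with values in $[-1,1]$, and the oracle $\STAT(\tau)$ returns $\E_{\bx\sim D}[h(\bx)]$ with an adversarial error of at most $\tau$. The model is a standard source of evidence for computational hardness, and it is closely tied to local privacy and to learning with limited communication (see~\cite{Fel17}). Feldman, Guzm\'an, and Vempala~\cite{FGV17} built SQ algorithms for stochastic convex optimization on the following task.

\begin{problem}\label{prob}
Let $X=(\R^d,\|\cdot\|_X)$ be a known normed space, and let $D$ be an unknown distribution on its unit ball $B_X$. Using $q$ queries to $\STAT(\tau)$, find $\hat\mu$ that makes the error $\|\hat\mu-\E_{\bx\sim D}[\bx]\|_X$ as small as possible.
\end{problem}

Let $\err(X,q,\tau)$ be the optimal worst-case error, and let $\derr(X,q,\tau)$ be the optimum over deterministic algorithms. Both allow adaptive queries, and both are at least $\tau$ when $\tau\le 1$. Following~\cite{LNRW19}, a family of norms is \emph{tractable} if there is a constant $C$ with $\err(X,d^C,\tau)\le\tau\log^C(d/\tau)$ for all $\tau\le 1/2$. It is \emph{deterministically tractable} if the same holds for $\derr$.

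The space $\ell_p^d$ is tractable exactly when $p\ge2$; for $2<p<\infty$ the algorithm of~\cite{FGV17} has error $O(\tau\log d)$. That paper asked which other norms are tractable. Li, Nikolov, Razenshteyn, and Waingarten answered this for \emph{symmetric} norms, those unchanged by permuting coordinates and changing their signs. Their answer uses the type-$2$ constant $T_2(X)$, defined in Section~\ref{sec:prelim}.

\begin{theorem}[\cite{LNRW19}]
A symmetric norm is tractable if and only if $T_2(X)\le\log^{O(1)}d$. Error $\eps$ can be achieved with tolerance $\Omega\big(\eps/(T_2(X)\log d\,\log(d/\eps))\big)$.
\end{theorem}

They also showed that the Schatten-$p$ norms with $2<p<\infty$ are intractable, although they have bounded type-$2$ constant. So type cannot be the answer in general, and two questions remain. Which property of a norm decides tractability? And are the logarithmic factors necessary for symmetric norms?

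\subsection{Our results}

\paragraph{General norms.} The answer to the first question is given by the following quantity.

\begin{definition}\label{def:kappa}
Let $\kappa_m(X)$ be the infimum of all $K$ for which there are a subspace $E\subset\ell_\infty^m$ and a linear map $Q\colon E\to\R^d$ with
\[ B_X\subset Q(B_E)\subset K\cdot B_X. \]
\end{definition}

This is the Banach--Mazur distance from $X$ to the nearest quotient of a subspace of $\ell_\infty^m$. It measures how well $B_X$ is approximated by a linear image of a centrally symmetric polytope with at most $2m$ facets.

\begin{theorem}\label{thm:main}
For every normed space $X=(\R^d,\|\cdot\|_X)$, every $q\ge1$, and every $\tau\le(q+d)^{-2}$,
\[ \frac{\tau}{64}\cdot\kappa_{17d(2q+d)}(X)\ \le\ \derr(X,q,\tau)\ \le\ 2\tau\cdot\kappa_q(X). \]
The upper bound holds for all $\tau>0$ and uses non-adaptive queries.
\end{theorem}

Taking $\tau=(q+d)^{-2}$ in the lower bound gives the characterization.

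\begin{corollary}\label{cor:main}
A family of norms is deterministically tractable if and only if $\kappa_m(X)\le\log^{O(1)}d$ for some $m=d^{O(1)}$.
\end{corollary}

Theorem~\ref{thm:main} also shows that an adaptive algorithm for one polynomially small tolerance yields a non-adaptive algorithm for all tolerances, with a constant loss in the ratio of error to tolerance.

For randomized algorithms we prove less.

\begin{theorem}\label{thm:rand}
Suppose that a randomized algorithm with $q$ queries to $\STAT(\tau_0)$ has error $K\tau_0$, for some $\tau_0\le25^{-d}$. Then:
\begin{enumerate}
\item[(a)] $X$ is $48K$-isomorphic to a quotient of a subspace of $L_p$, where $p=\log_2(q+1)$;
\item[(b)] for every $\tau\in(0,1)$, a deterministic non-adaptive algorithm with $O(qd/\tau^2)$ queries to $\STAT(\tau)$ has error $O(K\tau)$.
\end{enumerate}
\end{theorem}

By a theorem of Kwapie\'n~\cite{Kwa72}, (a) is an intrinsic condition: the $\ell_p$ operator norm of any matrix grows by a factor of $O(K)$ at most when the matrix acts on $X$-valued vectors. We do not know whether Corollary~\ref{cor:main} holds for randomized algorithms and all norms. It does hold for the three families below.

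\paragraph{Symmetric norms.} Neither logarithmic factor is needed.

\begin{theorem}\label{thm:sym}
There is an absolute constant $C$ such that $\derr(X,d^C,\tau)\le C\tau\,T_2(X)$ for every symmetric $X$ and every $\tau>0$. Conversely, $\err(X,q,\tau)\gtrsim\tau\,T_2(X)/\sqrt{\log q}$ for every $X$, $q\ge2$, and $\tau\le d^{-1/2}$.
\end{theorem}

The upper bound is attained by $\ell_2^d$ and the lower bound by $\ell_\infty^d$, up to constants. The lower bound is essentially that of~\cite{LNRW19}; we rederive it to make the range of $\tau$ explicit. In the upper bound, $T_2(X)$ may be replaced by the $2$-convexity constant (Theorem~\ref{thm:sym-ub}). In particular, the optimal error for $\ell_p^d$ is $\Theta(\tau)$, uniformly over $2\le p\le\infty$. Our algorithm makes more queries than that of~\cite{LNRW19}, although $O(d\log d)$ are enough for $\ell_p^d$ (Section~\ref{sec:mixed}).

\paragraph{Matrix norms.} Now let $X$ be a norm on $n\times n$ real matrices, so $d=n^2$. It is \emph{unitarily invariant} if $\|UxV\|_X=\|x\|_X$ for all orthogonal $U,V$. Its distortion relative to the Frobenius norm is
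\[ \Lambda(X)=\max_{x\ne0}\frac{\|x\|_F}{\|x\|_X}\cdot\max_{y\ne0}\frac{\|y\|_X}{\|y\|_F}. \]
The next theorem extends the Schatten dichotomy of~\cite{LNRW19} to all such norms.

\begin{theorem}\label{thm:unitary}
Let $X$ be unitarily invariant. Then $\derr(X,O(d),\tau)\le4\tau\Lambda(X)$, and $\err(X,q,\tau)\gtrsim\tau\Lambda(X)/\log q$ for $q\ge2$ and $\tau\le1/d$. Hence $X$ is tractable if and only if $\Lambda(X)\le\log^{O(1)}d$.
\end{theorem}

The mixed norm $\ell_r^n(\ell_p^n)$ of a matrix is the $\ell_r$ norm of the vector of $\ell_p$ norms of its rows.

\begin{theorem}\label{thm:mixed}
For fixed $p,r\in[1,\infty]$, the space $X=\ell_r^n(\ell_p^n)$ is tractable if and only if $2\le p\le r$. In that case $\derr(X,O(d\log d),\tau)\le4\tau$. If $r<p$, then $\err(X,q,\tau)\gtrsim\tau n^{1/r-1/p}/\log q$ for $q\ge2$ and $\tau\le1/n$.
\end{theorem}

For example, $\ell_2^n(\ell_4^n)$ has type-$2$ constant at most $\sqrt3$, yet polynomially many queries incur error $\Omega(\tau d^{1/8}/\log d)$. Thus the type criterion fails even for norms that are invariant under sign changes and under a transitive group of coordinate permutations.

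\subsection{Techniques}

The upper bound in Theorem~\ref{thm:main} lifts each point of $B_X$ to the cube and queries the coordinates of the lift. It is the common generalization of two algorithms in~\cite{FGV17}: the one for $\ell_2$, based on Kashin's representation, and the one for polytopes with few facets.

For the lower bound, we run the algorithm on a reference distribution. By duality, every linear functional is close in $L_1$ to a combination of the queries with small coefficients. All the remainders lie in one space of dimension at most $q+d$, so a few more queries make the representation \emph{exact} on half of the mass. Boosting~\cite{Fre95} then combines $O(d)$ reference distributions into one exact representation on a net of the ball.

Reference distributions and multiplicative weights also underlie Feldman's characterization of general SQ problems by a statistical dimension~\cite{Fel17}. That result loses factors polynomial in $1/\tau$ in the number of queries, and it does not identify a property of the norm. The closest analogue of Theorem~\ref{thm:main} that we know is due to Edmonds, Nikolov, and Ullman~\cite{ENU20}, who characterize non-interactive locally private linear queries by an approximate factorization through Hilbert space.

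For symmetric norms, we split $\ip wx$ into two parts by clipping $x$ at heights that depend on $w$. The part above these heights is an inner product of two short Euclidean vectors. The clipped part has a bounded, exactly unbiased estimator that looks at one hash bucket per scale. The difficulty is to describe the buckets of all $\log d$ scales with $O(\log d)$ bits in total, which we do by reservoir sampling and a coupling on a binary tree. This is in effect a one-way protocol for $\ip wx$. Approximate protocols for inner products in symmetric norms, and their link to extension complexity, were studied by Andoni, B{\l}asiok, and Filtser~\cite{ABF23}. The idea of rounding monotone profiles to $d^{O(1)}$ possibilities appears in~\cite{ANNRW17}.

\section{Preliminaries}\label{sec:prelim}

We assume $d\ge2$. We write $A\lesssim B$ if $A\le CB$ for an absolute constant $C$, and $X^*$ for the dual of $X$ under the standard inner product. The type-$2$ constant $T_2(X)$ is the least $T$ such that $\E\|\sum_j\bm\eps_jx_j\|_X^2\le T^2\sum_j\|x_j\|_X^2$ for all finite sequences $(x_j)$, where the $\bm\eps_j$ are independent uniform signs.

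A deterministic algorithm has error $\eps$ if its output is within $\eps$ of the mean for every $D$ and all valid answers. A randomized algorithm has error $\eps$ if this holds with probability at least $2/3$ for every $D$ and every oracle; the oracle may use $D$ and the queries made so far. We count queries and do not restrict running time.

A \emph{net} of $B_X$ is a set $S\subset B_X$ with $|S|\le5^d$ such that every point of $B_X$ is within distance $1/2$ of $S$. Nets exist by a volume argument. Comparing support functions gives $\conv S\supset\frac12B_X$.

\begin{fact}\label{fact:embed}
The space $\ell_2^k$ embeds into $\ell_1^{O(k)}$ with distortion $2$~\cite{FLM77}. Every $k$-dimensional subspace of $L_1$ embeds into $\ell_1^{O(k\log k)}$ with distortion $2$~\cite{Tal90}.
\end{fact}

If $X^*$ embeds into $\ell_1^m$ with distortion $K$, then the adjoint of the embedding, suitably scaled, satisfies Definition~\ref{def:kappa} with $E=\ell_\infty^m$.

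A family $\mathcal H$ of $[-1,1]$-valued functions \emph{$K$-represents} a function $F$ on a set $S$ if $F=\sum_{h\in\mathcal H}a_hh$ on $S$ with $\sum_h|a_h|\le K$. It \emph{$K$-represents $X^*$} if it $K$-represents $x\mapsto\ip wx$ for every $w\in B_{X^*}$.

\begin{lemma}\label{lem:rep}
\begin{enumerate}
\item[(i)] If $m$ functions $K$-represent $X^*$ on $B_X$, then $\kappa_m(X)\le K$. If they do so on a net, then $\kappa_m(X)\le2K$.
\item[(ii)] Given $E,Q,K$ as in Definition~\ref{def:kappa}, there is a Borel map $h\colon B_X\to B_E$ with $Qh(x)=x$. Its $m$ coordinates $K$-represent $X^*$ on $B_X$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $h(x)\in[-1,1]^m$ list the values of the functions at $x$. The hypothesis gives $\|\sum_jc_jx_j\|_X\le K\|\sum_jc_jh(x_j)\|_\infty$ for all finite sums over the domain. So $h(x)\mapsto x$ extends to a linear map $Q$ of norm at most $K$ on the span $E$ of the vectors $h(x)$. The set $Q(B_E)$ contains the convex hull of the domain. In the case of a net, replace $Q$ by $2Q$.

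(ii) Let $h(x)$ be the point of $B_E\cap Q^{-1}(x)$ of least Euclidean norm. For $w\in B_{X^*}$, extend the functional $y\mapsto\ip w{Qy}$ from $E$ to $\ell_\infty^m$ by the Hahn--Banach theorem.
\end{proof}

All our lower bounds start from the following two-point argument.

\begin{lemma}\label{lem:two}
Suppose that an algorithm with $q$ queries to $\STAT(\tau)$ has error $\eps$. Let $\bz$ be a random variable and let $\bx=x(\bz)\in B_X$. Then there is a random list of functions $\bm g_1,\dots,\bm g_q\colon B_X\to[-1,1]$ such that every $f$ with $|f|\le1$ and $\|\E_{\bz}[f(\bz)\bx]\|_X>4\eps$ satisfies
\[ \Pr_{\bm g}\Big[\max_i\big|\E_{\bz}[f(\bz)\bm g_i(\bx)]\big|>\tau\Big]\ge\frac13. \]
If the algorithm is deterministic, then so is the list.
\end{lemma}

\begin{proof}
Define $D_f$ by drawing $\bz$ and returning $\bx$ with probability $(1+f(\bz))/2$, and $0$ otherwise. Run the algorithm on $D_0$ with exact answers. Let $\bm h_i$ be its queries, and put $\bm g_i=(\bm h_i-\bm h_i(0))/2$. The expectations of $\bm h_i$ under $D_f$ and $D_0$ differ by $\E_{\bz}[f(\bz)\bm g_i(\bx)]$. The means of $D_f$ and $D_0$ differ by $\frac12\E_{\bz}[f(\bz)\bx]$, which has norm greater than $2\eps$.

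Now run the algorithm on $D_f$ with the same coins, using an oracle that gives the answer for $D_0$ whenever that answer is valid. With probability at least $1/3$ both runs succeed. Their outputs then differ, so one of the answers for $D_0$ was invalid for $D_f$.
\end{proof}

\begin{lemma}\label{lem:crit}
Let $\bz,\bx$ be as above. Let $\bm f$ be a random function, independent of $\bz$, with $|\bm f|\le L$. Suppose that for some $A,B,\gamma>0$ and all $g\colon B_X\to[-1,1]$,
\[ \Pr_{\bm f}\Big[\big\|\E_{\bz}[\bm f(\bz)\bx]\big\|_X\ge A\Big]\ge\gamma
\qquad\text{and}\qquad
\Pr_{\bm f}\Big[\big|\E_{\bz}[\bm f(\bz)g(\bx)]\big|>B\Big]\le\frac{\gamma}{4q}. \]
Then $\err(X,q,\tau)\ge A\tau/(4B)$ for all $\tau\le B/L$.
\end{lemma}

\begin{proof}
Suppose an algorithm has error $\eps<A\tau/(4B)$, and apply Lemma~\ref{lem:two} to $\tau\bm f/B$. The event in that lemma has probability at least $\gamma/3$ over $\bm f$ and $\bm g$ together. By a union bound it has probability at most $\gamma/4$, a contradiction.
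\end{proof}

\section{General norms}

\subsection{Mean estimation from a quotient map}

\begin{proof}[Proof of the upper bound in Theorem~\ref{thm:main}]
Take $E\subset\ell_\infty^q$, $Q$, and $K$ as in Definition~\ref{def:kappa}, and take $h$ from Lemma~\ref{lem:rep}(ii). Query the coordinates of $h$. The answers form a vector $v$ within $\ell_\infty$-distance $\tau$ of $y=\E[h(\bx)]\in E$. Choose any $y'\in E$ with $\|y'-v\|_\infty\le\tau$, and output $Qy'$. The mean is $Qy$, and $\|Qy'-Qy\|_X\le2K\tau$.
\end{proof}

\subsection{Lower bounds for deterministic algorithms}

Fix a net $S$ of $B_X$ and a deterministic algorithm with error $\eps$ that makes $q$ queries to $\STAT(\tau)$, where $\tau\le(q+d)^{-2}$.

\begin{lemma}\label{lem:local}
For every distribution $D$ with support $S$, there are a set $G\subset S$ with $D(G)\ge1/2$ and at most $2q+d$ functions that $(8\eps/\tau)$-represent $X^*$ on $G$.
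\end{lemma}

\begin{proof}
Let $g_1,\dots,g_q$ be given by Lemma~\ref{lem:two} for $\bz=\bx\sim D$, and put $K=4\eps/\tau$. By homogeneity, every $f\colon S\to\R$ satisfies
\[ \big\|\E[f(\bx)\bx]\big\|_X\le K\max\Big\{\tau\|f\|_\infty,\ \max_i\big|\E[f(\bx)g_i(\bx)]\big|\Big\}. \]
Fix $w\in B_{X^*}$. The functional $f\mapsto\E[f(\bx)\ip w\bx]$ has norm at most $K$ on the image of the map $f\mapsto(\tau f,(\E[fg_i])_i)$ in $L_\infty(D)\oplus_\infty\ell_\infty^q$. Extending it by the Hahn--Banach theorem gives $a\in\R^q$ and $e\colon S\to\R$ with
\begin{equation}\label{eq:hb}
\ip wx=\sum_ia_ig_i(x)+e(x)\quad(x\in S),\qquad \|a\|_1+\tau^{-1}\|e\|_{L_1(D)}\le K.
\end{equation}

Whatever $w$ is, $e$ lies in the subspace $V\subset L_1(D)$ spanned by the $g_i$ and the coordinate functions. Let $n=\dim V\le q+d$. By Auerbach's lemma, $V$ has a basis $\phi_1,\dots,\phi_n$ of unit vectors such that the coefficients of any $e=\sum_kc_k\phi_k$ satisfy $|c_k|\le\|e\|_{L_1(D)}$. Set
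\[ G=\Big\{x\in S:\sum_k|\phi_k(x)|\le2n\Big\}. \]
Markov's inequality gives $D(G)\ge1/2$. On $G$, the functions $\phi_k/(2n)$ take values in $[-1,1]$. They represent $e$ with coefficients whose absolute values sum to at most $2n^2\|e\|_{L_1(D)}\le2\tau^{-1}\|e\|_{L_1(D)}$. By~\eqref{eq:hb}, these functions and the $g_i$ together $2K$-represent $X^*$ on $G$.
\end{proof}

\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:main}]
We apply Lemma~\ref{lem:local} in $T=17d$ rounds, obtaining a set $G_t$ and a family $\mathcal H_t$ in round $t$. Let $N_t(x)$ be the number of sets among $G_1,\dots,G_t$ that contain $x$. Round $t$ uses the distribution proportional to $2^{-N_{t-1}(x)}$.

In each round, $\sum_{x\in S}2^{-N_t(x)}$ falls to at most $3/4$ of its previous value. So every $x\in S$ satisfies $2^{-N_T(x)}\le5^d(3/4)^T$, that is,
\[ N_T(x)\ge T\log_2(4/3)-d\log_25\ge T/4. \]
For $h\in\mathcal H_t$, define $\tilde h(x)=Th(x)/(4N_T(x))$ on $G_t$ and $\tilde h(x)=0$ on $S\setminus G_t$. Then $|\tilde h|\le1$. Fix $w\in B_{X^*}$, and let $(a_{t,h})_h$ be the coefficients that represent it on $G_t$. For all $x\in S$,
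\[ \ip wx=\sum_{t:\,x\in G_t}\frac{\ip wx}{N_T(x)}=\frac4T\sum_{t=1}^T\sum_{h\in\mathcal H_t}a_{t,h}\,\tilde h(x). \]
Hence at most $17d(2q+d)$ functions $(32\eps/\tau)$-represent $X^*$ on $S$. Lemma~\ref{lem:rep}(i) gives $\kappa_{17d(2q+d)}(X)\le64\eps/\tau$.
\end{proof}

\subsection{Randomized algorithms}

\begin{proof}[Proof of Theorem~\ref{thm:rand}]
Let $\bz=\bx$ be uniform on a net $S$, and let $\bm g_1,\dots,\bm g_q$ be given by Lemma~\ref{lem:two}. By Markov's inequality and homogeneity, every $f\colon S\to\R$ satisfies
\[ \big\|\E[f(\bx)\bx]\big\|_X\le4K\max\Big\{\tau_0\|f\|_\infty,\ 3\E_{\bm g}\max_i\big|\E_{\bx}[f(\bx)\bm g_i(\bx)]\big|\Big\}. \]
Add to the list the indicator $\bm g_0$ of a uniformly random point of $S$. Then
\[ \E_{\bm g}\big|\E_{\bx}[f(\bx)\bm g_0(\bx)]\big|\ge|S|^{-2}\|f\|_\infty\ge\tau_0\|f\|_\infty. \]
Write $\bm g(s)=(\bm g_0(s),\dots,\bm g_q(s))$. We conclude that
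\begin{equation}\label{eq:public}
\Big\|\sum_{s\in S}c_ss\Big\|_X\le12K\,\E\Big\|\sum_{s\in S}c_s\,\bm g(s)\Big\|_\infty\qquad\text{for all }c\in\R^S.
\end{equation}

(a) Let $\bm i$ be an independent uniform index in $\{0,\dots,q\}$. The random variable $\bm g_{\bm i}(s)$ lies in the unit ball of $L_p$. Since $(q+1)^{1/p}=2$, the right side of~\eqref{eq:public} is at most $24K\|\sum_sc_s\bm g_{\bm i}(s)\|_{L_p}$. Now argue as in Lemma~\ref{lem:rep}(i).

(b) Let $S^*$ be a net of $B_{X^*}$. Apply the Hahn--Banach theorem in $L_1(\ell_\infty^{q+1})$ to~\eqref{eq:public}. For each $w\in S^*$ this gives a random vector $\bm a_w$ with $\|\bm a_w\|_1\le12K$ almost surely and $\ip ws=\E\ip{\bm a_w}{\bm g(s)}$ for all $s\in S$.

We sample as in Newman's theorem~\cite{New91}. By Hoeffding's inequality and a union bound, there are $N=O(d/\tau^2)$ outcomes $(g^t,(a_w^t)_w)$ with
\[ \Big|\ip ws-\frac1N\sum_{t=1}^N\ip{a_w^t}{g^t(s)}\Big|\le K\tau\qquad\text{for all }w\in S^*,\ s\in S. \]
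Write each $x\in B_X$ as $2\sum_s\lambda_s(x)s$, where $\lambda(x)$ is a probability vector that depends measurably on $x$. Query all coordinates of the maps $x\mapsto\sum_s\lambda_s(x)g^t(s)$. If $\mu$ is the mean, the answers determine $\ip w\mu$ to within $2K\tau+24K\tau$ for every $w\in S^*$. Any point consistent with these estimates is within $104K\tau$ of $\mu$.
\end{proof}

\section{Symmetric norms}

\subsection{Mean estimation without logarithmic losses}

Let $X$ be symmetric, and normalize it so that $\|e_1\|_X=1$. The norms of $X$ and $X^*$ are then monotone in the absolute values of the coordinates, and both lie between the $\ell_\infty$ and $\ell_1$ norms.

\begin{definition}
The \emph{$2$-convexity constant} $M=M(X)$ is the least number such that
\[ \Big\|\Big(\sum_jx_j^2\Big)^{1/2}\Big\|_X\le M\Big(\sum_j\|x_j\|_X^2\Big)^{1/2} \]
for all finite sequences $(x_j)$, where the operations on the left are coordinatewise.
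\end{definition}

Clearly $1\le M\le d$. Khintchine's inequality in each coordinate bounds the left side by a constant times $\E\|\sum_j\bm\eps_jx_j\|_X$, so $M\lesssim T_2(X)$. The upper bound in Theorem~\ref{thm:sym} therefore follows from Theorem~\ref{thm:main} and the next result.

\begin{theorem}\label{thm:sym-ub}
Every symmetric $X$ satisfies $\kappa_m(X)\le30M(X)$ for some $m=d^{O(1)}$.
\end{theorem}

Let $J=\lceil\log_2(d+1)\rceil$, and pad all vectors with zeros to length $2^J-1$. Let $x^*$ be the non-increasing rearrangement of $|x|$. Put $t_l=t_l(x)=x^*_{2^l}$ for $0\le l<J$, and $t_J=0$. Let $[x]_t$ be the result of clipping each coordinate of $x$ to $[-t,t]$. The \emph{layers} of $x$ are the vectors $y^l=[x]_{t_l}-[x]_{t_{l+1}}$. They satisfy
\[ \|y^l\|_\infty\le t_l-t_{l+1},\qquad|\supp y^l|<2^{l+1},\qquad[x]_{t_\lambda}=\sum_{l\ge\lambda}y^l. \]
For $w\in X^*$, rank the coordinates by decreasing $|w_i|$. The \emph{block} $I_j$, for $0\le j<J$, consists of the $2^j$ coordinates with ranks in $[2^j,2^{j+1})$. Put $s_j=w^*_{2^j}$.

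The main lemma deals with the clipped part of an inner product. It needs no assumption on $M$.

\begin{lemma}\label{lem:clip}
There is a family of $d^{O(1)}$ functions $B_X\to[-1,1]$ with the following property. For every $w$ with $\|w\|_{X^*}=1$ and all integers $\lambda(j)$ with $j\le\lambda(j)<J$, the family $24$-represents on $B_X$ the function
\[ F(x)=\sum_{j=0}^{J-1}\sum_{i\in I_j}w_i\,\big([x]_{t_{\lambda(j)}}\big)_i
=\sum_{l=0}^{J-1}\ \sum_{j:\,\lambda(j)\le l}\ \sum_{i\in I_j}w_i\,y^l_i. \]
\end{lemma}

\begin{proof}
We write $F$ as the expectation of a bounded random function. We then cut that function into a few pieces, each described by $O(J)$ bits.

\emph{Step 1: weights.} Let $A_l=\sum_{j\le l}2^js_j$, and let $\hat A_l$ be the power of two in $[A_l,2A_l)$. We have $1/d\le A_0\le\dots\le A_{J-1}\le2d$. So $(\hat A_l)$ is a monotone sequence with $O(J)$ possible values, and there are $2^{O(J)}$ such sequences. For every $x\in B_X$, summation by parts gives
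\begin{equation}\label{eq:abel}
\sum_l\hat A_l(t_l-t_{l+1})\le2\sum_j2^js_jt_j\le4\ip{w^*}{x^*}\le4.
\end{equation}
The second inequality holds because $s_jt_j\le w^*_kx^*_k$ for $2^{j-1}<k\le2^j$.

\emph{Step 2: hashing.} Identify the coordinates with distinct elements of the field $\mathbb F_{2^{J+1}}$, and identify this field linearly with $\{0,1\}^{J+1}$. Choose $\bm\alpha$ and $\bm e$ independently and uniformly from it. Let $H_r(i)$ be the first $r$ bits of $\bm\alpha i$, and let $\chi(i)=(-1)^{\ip{\bm e}i}$. For $i\ne i'$ we have $\Pr[H_r(i)=H_r(i')]=2^{-r}$ and $\E[\chi(i)\chi(i')]=0$.

For $i\in\supp y^l$, let $\pi^l_i(x)$ be the probability over $\bm\alpha$ that no other element of $\supp y^l$ has the same value of $H_{l+2}$. A union bound gives $\pi_i^l(x)\ge1/2$. For $u\in\{0,1\}^{l+2}$, define
\[ \phi_{l,u}(x)=\begin{cases}\chi(i)\,y^l_i/\pi^l_i(x)&\text{if $i$ is the only element of $\supp y^l$ with $H_{l+2}(i)=u$,}\\0&\text{if there is no such element, or more than one.}\end{cases} \]
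These functions depend on $\bm\alpha$ and $\bm e$, but not on $w$. Averaging first over $\bm e$ and then over $\bm\alpha$, we get for every coordinate $i$
\begin{equation}\label{eq:unbiased}
\E\big[\chi(i)\,\phi_{l,H_{l+2}(i)}(x)\big]=y^l_i,\qquad\text{and also}\qquad|\phi_{l,u}(x)|\le2(t_l-t_{l+1}).
\end{equation}

\emph{Step 3: one sample from each block.} Let $\bm b\in\{0,1\}^{J+1}$ be uniform and independent of $\bm\alpha,\bm e$. We choose $\bm i_j\in I_j$ so that it is uniform given $(\bm\alpha,\bm e)$, while $H_j(\bm i_j)$ shares a long prefix with $\bm b$.

Fix $j$ and $\bm\alpha$. Let $P_r$ be the law of $H_r(i)$ for uniform $i\in I_j$, and let $U_r$ be uniform on $\{0,1\}^r$. Regard $P_j$ and $U_j$ as measures on the leaves of a binary tree. Visit the nodes from the leaves to the root, and at each node pair as much as possible of the unpaired mass of the two measures below it. This yields a coupling in which, for every $r\le j$, the first $r$ bits disagree with probability $\frac12\|P_r-U_r\|_1$. Draw $\bm i_j$ given $(\bm\alpha,\bm b)$ according to this coupling, with the first $j$ bits of $\bm b$ in the role of $U_j$.

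Let $j-\bm\delta_j$ be the length of the common prefix of $H_j(\bm i_j)$ and $\bm b$. The collision probability of $H_r$ gives $\E\|P_r-U_r\|_2^2\le2^{-j}$. By the Cauchy--Schwarz inequality,
\begin{equation}\label{eq:delta}
\E[\bm\delta_j]=\frac12\sum_{r=1}^j\E\|P_r-U_r\|_1\le\frac12\sum_{r=1}^j2^{(r-j)/2}<2.
\end{equation}

\emph{Step 4: the estimator.} Let $\bm c_l$ be bits, independent of each other and of everything so far, with $\Pr[\bm c_l=1]=2^ls_l/A_l$. In particular $\bm c_0=1$. Set $\bm k_l=\bm i_l$ if $\bm c_l=1$, and $\bm k_l=\bm k_{l-1}$ otherwise. By induction on $l$, for all $j\le l$ and $i\in I_j$,
\[ \Pr[\bm k_l=i\mid\bm\alpha,\bm e]=s_j/A_l. \]
When $\bm k_l=i\in I_j$, draw a sign $\bm\sigma_l$ with conditional mean
\[ \chi(i)\cdot\frac{w_i}{s_j}\cdot\frac{A_l}{\hat A_l}\cdot\mathbf 1\{\lambda(j)\le l\}\in[-1,1]. \]
Put $\bm u_l=H_{l+2}(\bm k_l)$ and $\bm Z_l=\hat A_l\bm\sigma_l\phi_{l,\bm u_l}$. Since $\lambda(j)\ge j$, the identity in~\eqref{eq:unbiased} gives $\sum_l\E[\bm Z_l(x)]=F(x)$. By~\eqref{eq:abel} and the bound in~\eqref{eq:unbiased}, we always have $\sum_l|\bm Z_l(x)|\le8$ on $B_X$.

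\emph{Step 5: counting.} Cut $\{0,\dots,J-1\}$ into intervals greedily. Start a new interval at a level $l$ with $\bm c_l=1$ whenever the sum of $\bm c_j\bm\delta_j$ over the current interval has reached $J$. Each interval then has sum less than $2J$. There are at most $1+\sum_j\bm\delta_j/J$ intervals, which by~\eqref{eq:delta} is at most $3$ in expectation.

Consider the function $\frac18\sum_l\bm Z_l$, summed over one interval. It is determined by $\bm\alpha$, $\bm e$, the sequence $(\hat A_l)$, the endpoints of the interval, the signs $\bm\sigma_l$, and the strings $\bm u_l$. To describe the strings, give $\bm b$ and the bits $\bm c_l$. If $\bm c_l=0$, then $\bm u_l$ extends $\bm u_{l-1}$ by one bit. If $\bm c_l=1$, give $\bm\delta_l$ in unary and the last $\bm\delta_l+2$ bits of $\bm u_l$; the other bits agree with $\bm b$. The whole description has $O(J)$ bits.

So only $d^{O(1)}$ such functions arise over all $w$, all $\lambda$, and all outcomes. They take values in $[-1,1]$, and we let them be our family. The identity $F=\E\sum_l\bm Z_l$ represents $F$ with nonnegative coefficients that sum to at most $8\cdot3$.
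\end{proof}

The remaining part of the inner product is handled by a standard consequence of $2$-convexity.

\begin{lemma}\label{lem:weights}
If $\|w\|_{X^*}=1$, then there are $2M^2\ge v_1\ge\dots\ge v_{2^J-1}\ge1/d$ such that $\sum_k(w_k^*)^2/v_k\le1$, and $\sum_kv_k(x_k^*)^2\le2M^2$ for all $x\in B_X$.
\end{lemma}

\begin{proof}
We may assume $w=w^*$. Let $z$ maximize $\Phi(z)=\sum_kw_k\sqrt{z_k}$ over the convex hull of $\{x^2:x\in B_X\}\subset\R^d$. By $2$-convexity, $\Phi(z)\le M$. If $w_k>0$ then $z_k>0$, since otherwise a small step toward $e_k$ would increase $\Phi$. First-order optimality gives $\sum_{k:w_k>0}w_kx_k^2/\sqrt{z_k}\le\Phi(z)$ for all $x\in B_X$.

Put $v_k=1/d+\Phi(z)w_k/\sqrt{z_k}$ if $w_k>0$, and $v_k=1/d$ otherwise. Then $\sum_kw_k^2/v_k\le1$, and $\sum_kv_kx_k^2\le M^2+1\le2M^2$ on $B_X$. Now sort $v$ in non-increasing order. The first bound survives by the rearrangement inequality, and the second by the symmetry of $X$. Taking $x=e_1$ gives $v_1\le2M^2$.
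\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sym-ub}]
Fix $w$ with $\|w\|_{X^*}=1$, and take $v$ from Lemma~\ref{lem:weights}. Let $\beta_j$ be the power of two in $[v_{2^j},2v_{2^j})$. As in Step~1, there are $d^{O(1)}$ possible sequences $\beta$. Let $\lambda(j)$ be the largest index $j'$ with $\beta_{j'}=\beta_j$, and let $\mathcal L$ be the set of values of $\lambda$. For $l\in\mathcal L$, let $w^l$ be the restriction of $w$ to the blocks $I_j$ with $\lambda(j)=l$. With $F$ as in Lemma~\ref{lem:clip},
\[ \ip wx=F(x)+\ip W{R_\beta(x)}, \]
where
\[ W=\big(\beta_l^{-1/2}w^l\big)_{l\in\mathcal L},\qquad R_\beta(x)=\big(\beta_l^{1/2}(x-[x]_{t_l})\big)_{l\in\mathcal L}. \]
Since $\beta_j\ge v_k$ for $k\ge2^j$, we have $\|W\|_2\le1$. For a fixed $k$, the numbers $\beta_l$ with $l\in\mathcal L$ and $2^l>k$ are distinct powers of two less than $2v_k$. They sum to at most $4v_k$, and so for $x\in B_X$,
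\[ \|R_\beta(x)\|_2^2\le\sum_{l\in\mathcal L}\beta_l\sum_{k<2^l}(x_k^*)^2\le4\sum_kv_k(x_k^*)^2\le8M^2. \]
The map $R_\beta$ depends on $w$ only through $\beta$. Apply Fact~\ref{fact:embed} and Lemma~\ref{lem:rep}(ii) to the Euclidean space in which $R_\beta/(\sqrt8M)$ takes its values. For each $\beta$ this gives $O(dJ)$ functions that $6M$-represent $x\mapsto\ip W{R_\beta(x)}$ whenever $\|W\|_2\le1$.

Take these functions for all $\beta$, together with the family of Lemma~\ref{lem:clip}. They $(24+6M)$-represent $X^*$ on $B_X$, and Lemma~\ref{lem:rep}(i) finishes the proof.
\end{proof}

\subsection{Lower bounds from the type-2 constant}

We prove the lower bound in Theorem~\ref{thm:sym}, using a variant of the instance in~\cite{LNRW19}.

\paragraph{The instance.} In dimension $d$, the type-$2$ constant is attained, up to an absolute factor, by a sequence of $d$ vectors~\cite[\S25]{TJ89}. Combine this with the Kahane and Paley--Zygmund inequalities~\cite{LT91}. We get absolute constants $c,\gamma>0$ and vectors $x_1,\dots,x_d$ with
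\[ \sum_j\|x_j\|_X^2=1,\qquad\Pr\Big[\Big\|\sum_j\bm\eps_jx_j\Big\|_X\ge cT_2(X)\Big]\ge\gamma. \]
Let $\bz=j$ with probability $p_j=(\|x_j\|_X^2+1/d)/2$. Put $x(j)=x_j/\|x_j\|_X$, or $x(j)=0$ if $x_j=0$, and put $\bm f(j)=\bm\eps_j\|x_j\|_X/p_j$.

We have $|\bm f|\le\sqrt d$ and $\E_{\bz}[\bm f(\bz)\bx]=\sum_j\bm\eps_jx_j$. For $|g|\le1$,
\[ \E_{\bz}[\bm f(\bz)g(\bx)]=\sum_j\bm\eps_j\|x_j\|_X\,g(x(j)) \]
is a Rademacher sum of variance at most $1$. By Hoeffding's inequality, Lemma~\ref{lem:crit} applies with $A=cT_2(X)$, $L=\sqrt d$, and some $B$ with $1\le B\lesssim\sqrt{\log q}$. \qed

\section{Matrix norms}

\subsection{Unitarily invariant norms}

We prove Theorem~\ref{thm:unitary}. Choose $x_0$ with $\|x_0\|_X=1$ that maximizes $a=\|x_0\|_F$. Choose $y_0$ with $\|y_0\|_F=1$ that maximizes $b=\|y_0\|_X$. Then $\Lambda(X)=ab$, and the Frobenius ball of radius $a$ lies between $B_X$ and $\Lambda(X)B_X$. Fact~\ref{fact:embed} gives $\kappa_{O(d)}(X)\le2\Lambda(X)$, which proves the upper bound.

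\paragraph{The instance.} Let $\bz=\bx=\bm U'x_0\bm V'$ and $\bm y=\bm Uy_0\bm V$, where the four orthogonal matrices are independent and Haar distributed. Put $\bm f(x)=(n/a)\ip{\bm y}x$, so that $|\bm f|\le n$.

The law of $\bx$ is invariant under signed permutations of the rows and of the columns, so its covariance is $a^2/n^2$ times the identity. Hence $\E_{\bx}[\bm f(\bx)\bx]=(a/n)\bm y$, which has norm $\Lambda(X)/n$. For $|g|\le1$ we have $\E_{\bx}[\bm f(\bx)g(\bx)]=\ip{\bm y}N$, where $N=(n/a)\E[g(\bx)\bx]$. The Cauchy--Schwarz inequality gives $\|N\|_F\le1$.

By Lemma~\ref{lem:orbit} below with $r=\ln(4q)$ and Markov's inequality, $\Pr[|\ip{\bm y}N|>3er/n]\le1/(4q)$. So Lemma~\ref{lem:crit} applies with $A=\Lambda(X)/n$, $B=3er/n$, $L=n$, and $\gamma=1$. This proves the lower bound.

It remains to prove the moment estimate. We use the comparison between orthogonal and Gaussian matrices from~\cite{MP81}.

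\begin{lemma}\label{lem:orbit}
If $\|y_0\|_F\le1$, $\|N\|_F\le1$, and $r\ge2$, then $\|\ip{\bm Uy_0\bm V}N\|_{L_r}\le3r/n$.
\end{lemma}

\begin{proof}
Let $\bm G=\bm U\bm P$ be the polar decomposition of a standard Gaussian matrix. Then $\bm U$ is Haar distributed and independent of $\bm P$, and $\E[\bm P]=\beta I$ for a scalar $\beta$. We have $\E\tr\bm P^2=n^2$ and $\E\tr\bm P^4=n^2(2n+1)\le3n^3$. H\"older's inequality gives $\E\tr\bm P\ge n^{3/2}/\sqrt3$, so $\beta^2\ge n/3$.

Take an independent copy $\bm G'$ of $\bm G$, with orthogonal factor $\bm V$. Then
\[ \ip{\bm Uy_0\bm V}N=\beta^{-2}\,\E\big[\ip{\bm Gy_0\bm G'}N\bigm|\bm U,\bm V\big]. \]
The quantity $\ip{\bm Gy_0\bm G'}N$ is a Gaussian polynomial of degree two with $L_2$ norm $\|y_0\|_F\|N\|_F\le1$. By hypercontractivity~\cite{OD14}, its $L_r$ norm is at most $r-1$. Conditional expectation does not increase this norm.
\end{proof}

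\subsection{Mixed norms}\label{sec:mixed}

We prove Theorem~\ref{thm:mixed}. First let $2\le p\le r$. The dual of $X$ is $\ell_{r'}^n(\ell_{p'}^n)$, where the conjugate exponents satisfy $1\le r'\le p'\le2$. For $1\le s\le t\le2$, the space $L_t$ embeds isometrically into $L_s$~\cite{BDK66}. So $X^*$ embeds isometrically into $L_{r'}$, and hence into $L_1$. Fact~\ref{fact:embed} gives $\kappa_{O(d\log d)}(X)\le2$, and Theorem~\ref{thm:main} gives error $4\tau$. The same argument applies to $\ell_p^d$ for $p\ge2$.

If $p<2$, then $T_2(X)\ge n^{1/p-1/2}$, and $X$ is intractable by the lower bound in Theorem~\ref{thm:sym}. The remaining case is $r<p$.

\paragraph{The instance.} Let $\bz=(\bm j,\bm\xi)$ be uniform on $[n]\times\{-1,1\}^n$, and let $x(j,\xi)=n^{-1/p}e_j\xi^{\top}\in B_X$. Independently for each row $j$, choose a uniform column $\bm i_j$ and a uniform sign $\bm\eps_j$. Put $\bm f(j,\xi)=n\,\bm\eps_j\,\xi_{\bm i_j}$. Then
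\[ \E_{\bz}[\bm f(\bz)\bx]=n^{-1/p}\sum_j\bm\eps_je_je_{\bm i_j}^{\top}, \]
which has norm $n^{1/r-1/p}$.

For $|g|\le1$, let $\hat g_j(i)=\E_{\bm\xi}[\bm\xi_i\,g(x(j,\bm\xi))]$. Bessel's inequality gives $\sum_i\hat g_j(i)^2\le1$. Thus
\[ \E_{\bz}[\bm f(\bz)g(\bx)]=\sum_j\bm\eps_j\,\hat g_j(\bm i_j) \]
is a sum of $n$ independent centered terms, each bounded by $1$ and of variance at most $1/n$. By Bernstein's inequality, Lemma~\ref{lem:crit} applies with $A=n^{1/r-1/p}$, $L=n$, $\gamma=1$, and some $B$ with $1\le B\lesssim\log q$. \qed

\end{document}
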